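\documentclass[reqno]{amsart}
\usepackage{amsmath, amssymb}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\renewcommand\Pr{{\mathbb P}}
\newcommand\E{{\mathbb E}}
\newcommand\R{{\mathbb R}}
\newcommand\Z{{\mathbb Z}}
\newcommand\om{\omega}
\newcommand\Om{\Omega}
\newcommand\La{\Lambda}
\newcommand\dd{\,{\rm d}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\sign}{sign}

\begin{document}
\title[Uniqueness for a random double-well functional]
{A short proof of uniqueness of the minimizer for a random double-well functional in dimension 1 and 2}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Dirr and Orlandi proved that in $d\le 2$ a double-well functional coupled to a bounded random field has almost surely a single macroscopic minimizer. We give a short, self-contained proof. The martingale central limit theorem, and the estimates needed to apply it, are replaced by the differentiation of one polynomial and the Cauchy--Schwarz inequality. With one further step the proof also covers fields whose law has atoms.
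\end{abstract}

\maketitle

\section{Introduction}

Impurities in a two-phase material can be described by a random field which favours one phase at some points and the other phase at others. In the gradient theory of phase transitions this leads to the energy
\[
G(v,\om,\La)=\int_\La\big(|\nabla v|^2+W(v)-\theta g(x,\om)v\big)\dd x ,
\]
where $W$ has wells at $\pm1$ and $g$ takes independent centered values on the unit cells. For $\theta=0$ the constants $+1$ and $-1$ are both minimizers. One wants to know whether two phases survive when $\theta>0$.

Imry and Ma \cite{IM} predicted the answer by comparing two quantities. In a cube of side $n$, with $N=n^d$ cells, changing phase costs a surface energy of order $n^{d-1}$, while the field term fluctuates on the scale $\sqrt N$. The field should therefore prevail when $d\le2$, the plane being the borderline case. For lattice spin systems this was proved by Aizenman and Wehr \cite{AW}.

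Dirr and Orlandi \cite{DO} carried the method of \cite{AW} over to $G$ and showed that for $d\le2$ the minimizers in large cubes converge almost surely to a unique limit. They condition the energy difference of two infinite volume states on the field in a cube and expand it in martingale increments. They then prove convergence of the conditional variances, check the Lindeberg condition, apply the martingale central limit theorem and bound the limiting variance from below. The fluctuation bound of \cite{AW} is also the basis of their work on nonlocal functionals \cite{DO2} and of the recent papers \cite{ACHP,JKK} on particle systems.

For \emph{Gaussian} fields there are other proofs \cite{C1,AP,DHP}. The simplest we know, and the closest to ours, is that of Aizenman and Peled for the Ising ground state \cite[Corollary 3.3]{AP}. They add a constant to the field in a cube, and use that the average of a Gaussian sample is independent of the deviations from it. This is not available for the bounded fields of \cite{DO}. If the law is uniform, for instance, adding $N^{-1/2}$ to $N$ variables moves the configuration out of the support with probability tending to one.

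Here we leave the field where it is and change its weights. The proof has the following steps. We first construct extremal states $v^-\le v^+$ which enclose every limit of minimizers. We then consider the difference $F_n$ between the minimal energies in a cube with negative and with positive boundary values. In $d\le 2$ it satisfies $|F_n|\le C\sqrt N$, and its derivative with respect to the value $\om(z)$ of the field in a cell is at least the integral of $\theta(v^+-v^-)$ over that cell. Finally we look at the polynomial
\begin{equation}\label{idea}
\varphi(p)=\E\Big[F_n\prod_{z}\big(1+p\,\om(z)\big)\Big],\qquad 0\le p\le1 .
\end{equation}
The product is a probability density, so $|\varphi|\le C\sqrt N$. On the other hand, for any fixed $t$ the product rule and the ergodic theorem give $\varphi'\ge N(m-o(1))$ on $[0,t/\sqrt N]$, where $m\ge0$ is an average of $v^+-v^-$. Hence $tm\le2C$ for every $t$, and $m=0$.

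No martingale, central limit theorem or lower bound on a variance is needed, and the computation is the same for every bounded centered law. The deterministic part is also shorter than in \cite{DO}: we differentiate only finite volume minima, and we order minimizers without Harnack's inequality. The proof of the theorem of \cite{DO} is complete at the end of Section \ref{infinite}. The Appendix removes the assumption that the law has a density. Whether that assumption is only technical was asked, for the nonlocal functional, in \cite[Section 2.1]{DO2}.

Several ingredients are borrowed. The truncation, the extremal states and the surface bound come from \cite{DO} and are proved again below. Bounding the derivative of a finite volume energy difference by the infinite volume gap, and averaging that gap with the ergodic theorem, is the idea of \cite{AP}. Perturbations of size $N^{-1/2}$ of a product law go back to Le Cam's notion of contiguity, and are used to bound fluctuations from below in \cite{C2,BC}. Tilting a law as a substitute for shifting it is familiar for disordered polymers, see \cite{CH}. The formula for $\varphi'$ is of Margulis--Russo type \cite{R}, and the integration by parts \eqref{parts} is the zero-bias identity of Stein's method \cite{GR}. Our contribution is to combine these through \eqref{idea}, together with the argument for atoms.

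\section{Notations and Results}

\subsection{The functional}
For $z\in\Z^d$ and integers $n\ge1$ put
\[
Q(z)=z+[-\tfrac12,\tfrac12)^d,\qquad \La_n=(-\tfrac n2,\tfrac n2)^d,\qquad I_n=\La_n\cap\Z^d .
\]
A \emph{cube} is a set of the form $z+\La_n$. If $n$ is odd, $\La_n$ is up to a null set the union of the $n^d$ cells $Q(z)$, $z\in I_n$.

Let $\mu$ be a probability measure on $[-1,1]$ with
\begin{equation}\label{law}
\int r\,\mu({\rm d}r)=0,\qquad \mu\ne\delta_0 ,
\end{equation}
and let $a<0<b$ be the smallest and the largest point of its support. We equip $\Om=[-1,1]^{\Z^d}$ with the product topology and the measure $\Pr=\mu^{\otimes\Z^d}$, with expectation $\E$. The random field is $g(x,\om)=\om(z)$ for $x\in Q(z)$. Only the product $\theta g$ enters the functional, so the normalization $\|g\|_\infty=1$ is no restriction on a bounded field. We write $\om^{z,s}$ for the configuration obtained from $\om$ by setting the coordinate $z$ equal to $s$.

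Translations act by $(T_y\om)(z)=\om(z+y)$. We use the ergodic theorem in the following form \cite[Chapter 6]{K}: for bounded measurable $f$ on $\Om$,
\begin{equation}\label{ergodic}
\frac1{|I_n|}\sum_{z\in I_n}f\circ T_z\longrightarrow \E[f]\qquad\text{almost surely and in }L^2(\Pr).
\end{equation}

The potential is that of \cite{DO}.

\medskip\noindent
{\bf Assumption (H1)} The function $W\in C^2(\R)$ is even and nonnegative, vanishes exactly at $\pm1$, and decreases strictly on $[0,1]$. For some $\delta_0,C_0>0$,
\[
W(s)=\frac{(s-1)^2}{2C_0}\qquad\text{whenever } s>1-\delta_0 .
\]

For $\theta>0$ we set
\[
G(v,\om,\La)=\int_\La\big(|\nabla v|^2+W(v)-\theta g(x,\om)v\big)\dd x,
\qquad K=1+C_0\theta\|g\|_\infty .
\]
Arguments of $G$ which stay fixed are often omitted.

\begin{defin}
A function $u\in H^1(\La)$ is \emph{minimal} in the cube $\La$ for $\om$ if $G(u,\om,\La)\le G(u+\phi,\om,\La)$ for all $\phi\in H^1_0(\La)$. A function $v$ on $\R^d\times\Om$ is \emph{translation covariant} if it transforms as $g$ does, that is, $v(x+y,\om)=v(x,T_y\om)$ for all $y\in\Z^d$.
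\end{defin}

Extending $\phi$ by zero, one sees that a function minimal in a cube is minimal in every cube contained in it.

\subsection{Minimizers}

\begin{thm}\label{main}
Let $d\le2$ and $\theta>0$, and assume \eqref{law} and {\rm(H1)}. There is a measurable function $u^*$ on $\R^d\times\Om$ such that, for $\Pr$-almost every $\om$ and every choice of minimizers $u_n^*$ of $G(\cdot,\om,\La_n)$ over $H^1(\La_n)$,
\[
u_n^*\longrightarrow u^*(\cdot,\om)\qquad\text{locally uniformly in }\R^d .
\]
Moreover:
\begin{itemize}
\item $u^*$ is translation covariant;
\item $u^*(\cdot,\om)$ is Lipschitz in $\R^d$, with a constant independent of $\om$;
\item $|u^*|\le1+C_0\theta\|g\|_\infty$;
\item almost surely
\[
\lim_n n^{-d}G(u_n^*,\om,\La_n)=\lim_n n^{-d}\min_{H^1(\La_n)}G(\cdot,\om,\La_n)=e,
\]
where $e=\E[G(u^*(\cdot,\om),\om,Q(0))]$;
\item if $\mu$ is symmetric, then $\E\big[\int_{Q(z)}u^*(x,\cdot)\dd x\big]=0$ for all $z\in\Z^d$.
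\end{itemize}
\end{thm}

\begin{rem}
The main theorem of \cite{DO} is the case of an absolutely continuous, symmetric $\mu$. Symmetry is used in Section 4 of that paper and is spelled out among the hypotheses in \cite{DO2}. We need it only for the last item, which can fail without it (Proposition \ref{asym}). The variance is normalized to $1$ in \cite{DO}; together with $|g|\le1$ this would force $g=\pm1$. We put no condition on the variance, so both laws with a density and the law on $\{\pm1\}$ are covered.
\end{rem}

\section{Finite volume Minimizers}

In this section $d$ is arbitrary, $\La$ is a cube, and all statements hold for every $\om\in\Om$. Since $W$ grows quadratically, $G$ is coercive on $H^1(\La)$ and its terms of order zero are continuous on $L^2(\La)$. By Rellich's theorem $G$ is weakly lower semicontinuous. Hence its minimizers over $H^1(\La)$, or over a class $f+H^1_0(\La)$, form a nonempty weakly compact set.

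\begin{lem}\label{bounds}
Every minimizer over $H^1(\La)$ or over $\pm K+H_0^1(\La)$ satisfies $|u|\le K$. There is $L=L(d,W,\theta)$ such that every $u$ which is minimal in $\La$ and satisfies $|u|\le K$ belongs to $C^1(\La)$, with
\begin{equation}\label{grad}
|\nabla u(x)|\le \frac{L}{1\wedge\dist(x,\partial\La)} .
\end{equation}
\end{lem}

\begin{proof}
By (H1) and the choice of $K$, the function $s\mapsto W(s)-\theta g(x,\om)s$ increases strictly on $[K,\infty)$ and decreases strictly on $(-\infty,-K]$. So the truncation $(-K)\vee(u\wedge K)$, which lies in the same class as $u$, has strictly smaller energy unless $|u|\le K$.

A minimal function is a weak solution of
\begin{equation}\label{EL}
2\Delta u=W'(u)-\theta g ,
\end{equation}
and the right side is bounded by a constant when $|u|\le K$. We now use the interior estimate for Poisson's equation: if $u$ and $\Delta u$ are bounded in $B_r(x)$, then $u$ is $C^1$ there and $|\nabla u(x)|\le c_d(r^{-1}\|u\|_\infty+r\|\Delta u\|_\infty)$. (Write $u$ as a Newtonian potential plus a harmonic function; see \cite[Lemma 4.1 and Theorem 2.10]{GT}.) Take $r=1\wedge\dist(x,\partial\La)$.
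\end{proof}

The next lemma selects two minimizers which enclose all the others.

\begin{lem}\label{order}
There are unique minimizers $v_\La^\pm(\cdot,\om)$ over $\pm K+H^1_0(\La)$ with the property that
\begin{equation}\label{sandwich}
v^-_\La\le u\le v^+_\La\qquad\text{for every $u$ minimal in $\La$ with }|u|\le K .
\end{equation}
They are Borel in $(x,\om)$ and nondecreasing in $\om$, and $v^-_\La(x,\om)=-v^+_\La(x,-\om)$.
\end{lem}

\begin{proof}
Since $G(-v,-\om)=G(v,\om)$, it is enough to treat $v_\La^+$. Among the minimizers over $K+H_0^1(\La)$ choose one, $v$, with the largest integral. Let $u$ be minimal for some $\om'\le\om$, with $|u|\le K$. Then $\phi=(u-v)\vee0$ belongs to $H_0^1(\La)$. The pair $v+\phi=u\vee v$, $u-\phi=u\wedge v$ arises by exchanging $v$ and $u$, together with their gradients, on $\{u>v\}$. Therefore
\[
G(v+\phi,\om)+G(u-\phi,\om')=G(v,\om)+G(u,\om')-\theta\int_\La\big(g(x,\om)-g(x,\om')\big)\phi\dd x .
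\]
The last integral is nonnegative and $G(u-\phi,\om')\ge G(u,\om')$. Thus $v+\phi$ is also a minimizer, and the choice of $v$ forces $\phi=0$, that is, $u\le v$. With $\om'=\om$ this gives \eqref{sandwich}. In particular $v=:v_\La^+(\cdot,\om)$ is the largest minimizer in its class, which determines it uniquely. With $u=v^+_\La(\cdot,\om')$ we obtain the monotonicity.

If $\om_k\to\om$, then $G(\cdot,\om_k)\to G(\cdot,\om)$ uniformly on functions bounded by $K$. By coercivity and \eqref{grad}, every subsequence of $v^+_\La(\cdot,\om_k)$ has a further subsequence converging weakly in $H^1(\La)$ and locally uniformly. The limit is a minimizer for $\om$, so it is at most $v_\La^+(\cdot,\om)$. Hence $v^+_\La$ is upper semicontinuous in $\om$. Being continuous in $x$, it is jointly Borel.
\end{proof}

Prescribing boundary values costs at most a surface term.

\begin{lem}\label{surface}
There is $C=C(d,W,\theta)$ such that, for every $L$-Lipschitz function $f$ on $\La_n$ with $|f|\le K$,
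\[
0\le\min_{f+H_0^1(\La_n)}G-\min_{H^1(\La_n)}G\le Cn^{d-1}.
\]
\end{lem}

\begin{proof}
The first inequality is trivial. Let $u$ be a minimizer over $H^1(\La_n)$, and put
\[
\rho=2K\dist(\cdot,\partial\La_n),\qquad w=(f-\rho)\vee\big(u\wedge(f+\rho)\big)\in f+H^1_0(\La_n).
\]
The function $w$ lies between $u$ and $f$, so $|w|\le K$. Almost everywhere $\nabla w$ equals $\nabla u$ or $\nabla(f\pm\rho)$, so $|\nabla w|^2\le|\nabla u|^2+(L+2K)^2$. Finally $w=u$ outside the layer $\{\dist(\cdot,\partial\La_n)<1\}$, whose volume is at most $2dn^{d-1}$. Hence
\[
G(w)-G(u)\le 2dn^{d-1}\Big((L+2K)^2+\max_{[-K,K]}W+2\theta K\Big).\qedhere
\]
\end{proof}

\section{Infinite volume covariant states}\label{infinite}

\begin{thm}\label{states}
In any dimension and for every $\om$, the functions $v^\pm_{\La_n}(\cdot,\om)$ converge locally uniformly to limits $v^\pm(\cdot,\om)$. These have the following properties.
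\begin{itemize}
\item They are $L$-Lipschitz and minimal in every cube, and $-K\le v^-\le v^+\le K$.
\item They are Borel, translation covariant and nondecreasing in $\om$, and they satisfy $v^-(x,\om)=-v^+(x,-\om)$.
\item Almost surely
\begin{equation}\label{energy}
\lim_n n^{-d}\min_{H^1(\La_n)}G(\cdot,\om,\La_n)=\E\big[G(v^+(\cdot,\om),\om,Q(0))\big].
\end{equation}
\end{itemize}
\end{thm}

\begin{proof}
If $\La\subset\La'$, then \eqref{sandwich} gives $v^-_\La\le v^-_{\La'}\le v^+_{\La'}\le v^+_\La$ in $\La$. Every cube lies in some $\La_n$, so the pointwise limits exist and
\begin{equation}\label{inf}
v^+(x,\om)=\inf_{\La\ni x}v^+_\La(x,\om),\qquad v^-(x,\om)=\sup_{\La\ni x}v^-_\La(x,\om).
\end{equation}
These formulas imply covariance, because $v^\pm_{\La+y}(x+y,\om)=v^\pm_\La(x,T_y\om)$. By \eqref{grad} the limits are $L$-Lipschitz, and on each cube $\La$ the convergence is uniform and weak in $H^1(\La)$. For $\phi\in H^1_0(\La)$ the expression
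\[
G(v+\phi)-G(v)=\int_\La\big(2\nabla v\cdot\nabla\phi+|\nabla\phi|^2+W(v+\phi)-W(v)-\theta g\phi\big)\dd x
\]
is continuous in $v$ under this convergence, so $v^\pm$ are minimal in $\La$. The other claims in the first two items are inherited from $v^\pm_{\La_n}$.

By minimality and Lemma \ref{surface} with $f=v^+$, the minimum in \eqref{energy} differs from $G(v^+,\om,\La_n)$ by at most $Cn^{d-1}$. The energy density of $v^+$ is bounded and covariant. So, with $h(\om)=G(v^+(\cdot,\om),\om,Q(0))$,
\[
G(v^+,\om,\La_n)=\sum_{z\in I_n}h(T_z\om)+O(n^{d-1}),
\]
where the error comes from the incomplete cells when $n$ is even. Since $|I_n|/n^d\to1$, \eqref{energy} follows from \eqref{ergodic}.
\end{proof}

It remains to prove that $v^+=v^-$. We compare the two quantities
\begin{align*}
F_n(\om)&=\min_{-K+H_0^1(\La_n)}G(\cdot,\om,\La_n)-\min_{K+H_0^1(\La_n)}G(\cdot,\om,\La_n),\\
D_z(\om)&=\theta\int_{Q(z)}\big(v^+(x,\om)-v^-(x,\om)\big)\dd x .
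\end{align*}
The first is continuous in $\om$. The second satisfies $0\le D_z\le2\theta K$ and $D_z=D_0\circ T_z$.

\begin{lem}\label{derivative}
Let $n$ be odd, $z\in I_n$ and $\om\in\Om$. Then $|F_n(\om)|\le Cn^{d-1}$, the function $s\mapsto F_n(\om^{z,s})$ is Lipschitz on $[-1,1]$, and
\[
\frac{\rm d}{{\rm d}s}F_n(\om^{z,s})\ge D_z(\om^{z,s})\qquad\text{for Lebesgue almost every }s .
\]
\end{lem}

\begin{proof}
The bound is Lemma \ref{surface} with $f=\pm K$. Both minima may be taken over functions $w$ with $|w|\le K$. For each such $w$, the function $s\mapsto G(w,\om^{z,s},\La_n)$ is affine with slope $-\theta\int_{Q(z)}w$. A minimum of affine functions with bounded slopes is Lipschitz. Where it is differentiable, its derivative is the slope of any of the affine functions attaining it. So for almost every $s$
\[
\frac{\rm d}{{\rm d}s}F_n(\om^{z,s})=\theta\int_{Q(z)}\big(v^+_{\La_n}-v^-_{\La_n}\big)(x,\om^{z,s})\dd x ,
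\]
and by \eqref{inf} this is at least $D_z(\om^{z,s})$.
\end{proof}

The following is the main step, and the only one which uses $d\le2$.

\begin{thm}\label{key}
If $d\le2$, then $\E[D_0(\om^{0,s})]=0$ for Lebesgue almost every $s\in(a,b)$.
\end{thm}

\begin{proof}
Since $\mu$ is centered, we may define
\[
\tau(s)=\int_{(s,1]}r\,\mu({\rm d}r)=-\int_{[-1,s]}r\,\mu({\rm d}r).
\]
The first expression for $s\ge0$ and the second for $s<0$ show that $\tau\ge0$, and that $\tau>0$ on $(a,b)$. For Lipschitz $f$, writing $f(r)=f(-1)+\int_{-1}^rf'$ and using Fubini's theorem, we get
\begin{equation}\label{parts}
\int rf(r)\,\mu({\rm d}r)=\int_{-1}^1\tau(s)f'(s)\dd s .
\end{equation}
So by Lemma \ref{derivative}, for odd $n$ and $z\in I_n$,
\begin{equation}\label{onesite}
\int rF_n(\om^{z,r})\,\mu({\rm d}r)\ge X_z(\om):=\int_{-1}^1\tau(s)D_z(\om^{z,s})\dd s .
\end{equation}
The variable $X_z=X_0\circ T_z$ is bounded and nonnegative, and does not depend on $\om(z)$. By Fubini's theorem it suffices to show that $m:=\E[X_0]$ vanishes.

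Fix $t>0$, and take $n$ odd with $N=n^d\ge t^2$. For $0\le p\le t/\sqrt N$ put
\[
R_p(\om)=\prod_{z\in I_n}\big(1+p\,\om(z)\big),\qquad\varphi(p)=\E[F_nR_p].
\]
The factors are independent and nonnegative, with mean $1$ and second moment at most $1+p^2$. Hence $\E[R_p]=1$ and $\E[R_p^2]\le e^{t^2}$. Since $d\le2$,
\begin{equation}\label{upper}
|\varphi(p)|\le Cn^{d-1}\le C\sqrt N .
\end{equation}
Now differentiate the polynomial $\varphi$. In the term with index $z$, integrate first over $\om(z)$ and apply \eqref{onesite}:
\begin{align*}
\varphi'(p)&=\sum_{z\in I_n}\E\Big[\om(z)F_n\prod_{y\in I_n\setminus\{z\}}\big(1+p\,\om(y)\big)\Big]\\
&\ge\sum_{z\in I_n}\E\Big[X_z\prod_{y\in I_n\setminus\{z\}}\big(1+p\,\om(y)\big)\Big]
=\sum_{z\in I_n}\E[X_zR_p].
\end{align*}
In the last step we restored the factor $1+p\,\om(z)$, which has mean $1$ and is independent of the rest. With $\bar X_n=N^{-1}\sum_{z\in I_n}X_z$, the Cauchy--Schwarz inequality gives
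\[
\frac{\varphi'(p)}N\ge m+\E\big[(\bar X_n-m)R_p\big]\ge m-e^{t^2/2}\|\bar X_n-m\|_{L^2(\Pr)} .
\]
Integrating over $[0,t/\sqrt N]$ and using \eqref{upper}, we find
\[
m\le\frac{2C}t+e^{t^2/2}\|\bar X_n-m\|_{L^2(\Pr)} .
\]
By \eqref{ergodic} the last term tends to $0$ as $n\to\infty$. Since $t$ is arbitrary, $m=0$.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{main}]
If $\mu$ is absolutely continuous, as in \cite{DO}, then Theorem \ref{key} gives
\[
\E[D_0]=\int_{(a,b)}\E[D_0(\om^{0,s})]\,\mu({\rm d}s)=0 .
\]
For other laws the equality $\E[D_0]=0$ is Lemma \ref{atoms} below. Thus almost surely $D_z=0$ for all $z$. Since $v^+-v^-$ is continuous and nonnegative, almost surely $v^+=v^-$ in $\R^d$.

Put $u^*=v^+$. By Lemmas \ref{bounds} and \ref{order}, every minimizer $u_n^*$ over $H^1(\La_n)$ satisfies $v^-_{\La_n}\le u^*_n\le v^+_{\La_n}$. Hence $u_n^*\to u^*$ locally uniformly whenever $v^+=v^-$. The first four properties are contained in Theorem \ref{states}. If $\mu$ is symmetric, then $\om$ and $-\om$ have the same law, so for every $x$
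\[
\E[v^+(x,\om)]=-\E[v^-(x,-\om)]=-\E[v^-(x,\om)]=-\E[v^+(x,\om)] .
\]
Therefore $\E[u^*(x,\cdot)]=0$, and it remains to integrate over $Q(z)$.
\end{proof}

\section{Appendix}

The two results below concern laws outside the setting of \cite{DO}. The first completes the proof of Theorem \ref{main} when $\mu$ has no density.

\begin{lem}\label{atoms}
If $d\le2$, then $\E[D_0]=0$ for every $\mu$ satisfying \eqref{law}.
\end{lem}

\begin{proof}
By Theorem \ref{key} and covariance there is $s\in(a,b)$ such that $D_z(\om^{z,s})=0$ almost surely, for every $z$. For any configuration, \eqref{EL} shows that $w=v^+-v^-\ge0$ is a weak solution in $\R^d$ of $\Delta w=Vw$, with the bounded coefficient $V=\frac12\int_0^1W''(v^-+\lambda w)\dd\lambda$. Harnack's inequality \cite[Theorem 8.20]{GT} states that such a solution satisfies $\sup_Bw\le C_B\inf_Bw$ on every ball $B$. So if $w$ vanishes on one cell, it vanishes everywhere. Consequently, for a fixed $x\in\R^d$ and every $z$,
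\[
Y_z(\om):=v^+(x,\om^{z,s})=v^-(x,\om^{z,s})\qquad\text{almost surely}.
\]
The event $A_z=\{\om(z)\le s\}$ is independent of $Y_z$ and has probability $q=\mu([-1,s])\in(0,1)$. Put $Y^\pm=v^\pm(x,\cdot)$. By monotonicity in $\om$, almost surely $Y^+\le Y_z$ on $A_z$ and $Y_z\le Y^-$ on its complement. Hence
\[
\E[Y^+\mid A_z]\le\E[Y_z]\le\E[Y^-\mid A_z^c].
\]
The variables $\mathbf 1_{A_z}-q$ are orthogonal and have the same norm. Bessel's inequality therefore gives $\E[Y^\pm(\mathbf 1_{A_z}-q)]\to0$ as $|z|\to\infty$, so the two conditional expectations tend to $\E[Y^+]$ and $\E[Y^-]$. Thus $\E[v^+(x,\cdot)]\le\E[v^-(x,\cdot)]$ for every $x$. Integrating over $Q(0)$ gives $\E[D_0]\le0$.
\end{proof}

The second shows that symmetry cannot be dropped from the last item of Theorem \ref{main}.

\begin{prop}\label{asym}
Let $d\le 2$, and let $\mu$ be centered and absolutely continuous with $\mu((0,1])\ne\frac12$. If $C_0$ is small enough, then $\E[\int_{Q(0)}u^*\dd x]\ne0$ for all large $\theta$.
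\end{prop}

\begin{proof}
The function $\psi(s)=s-C_0W'(s)$ is bounded and equals $\sign s$ for $|s|\ge1$. Let $k$ be the decaying fundamental solution of $1-2C_0\Delta$. It is a positive probability density, which concentrates at the origin as $C_0\to0$. Since $u^*$ is bounded, \eqref{EL} gives
\[
u^*=k*\psi(u^*)+C_0\theta\,k*g .
\]
The function $x\mapsto\E[\psi(u^*(x,\cdot))]$ is $\Z^d$-periodic and $g$ is centered, so
\[
\E\Big[\int_{Q(0)}u^*\dd x\Big]=\E\Big[\int_{Q(0)}\psi(u^*)\dd x\Big].
\]
We have $\psi(u^*)=\sign(k*g)$ wherever $C_0\theta|k*g|\ge1+\|\psi\|_\infty$. For each $x$ the variable $(k*g)(x)$ has a density, so it is almost surely nonzero. By dominated convergence the right side tends to $\E[\int_{Q(0)}\sign(k*g)\dd x]$ as $\theta\to\infty$. As $C_0\to0$, this quantity tends to $\E[\sign\om(0)]\ne0$.
\end{proof}

\end{document}
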